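\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[A short proof of Schreieder's theorem]{A short proof of Schreieder's theorem on decomposable theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreieder studied decompositions $X=V+W$ of an ample divisor with rational singularities on an abelian variety. He showed that the summands are nondegenerate, bounded the degree of the addition map from below, and analysed the case of equality.
We obtain the whole theorem by applying the projection formula to holomorphic forms and comparing the products $SR$ and $RS$ of two matrices.
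When $X$ is a theta divisor, the same method shows that the classes of the summands are multiples of the minimal classes.
\end{abstract}

\maketitle

\section{Introduction}

The theta divisor of the Jacobian of a curve $C$ of genus $g$ can be written as $W_d(C)+W_{g-1-d}(C)$. That of the intermediate Jacobian of a smooth cubic threefold can be written as $F-F$, where $F$ is the Fano surface of lines \cite{CG}.
No other irreducible theta divisor is expected to be a sum of two positive-dimensional subvarieties.
This expectation is closely tied to Debarre's conjecture on subvarieties of minimal class \cite{debarre}, and to the conjecture of Pareschi and Popa on generic vanishing subschemes \cite{PP}.
The following theorem \cite[Theorem 1]{Sch} is a basic tool in this area; it is used for example in \cite{CMPS} and \cite{MP}.
Our aim is to give a short proof of it.

\begin{theorem}[Schreieder]\label{thm:main}
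Let $V$ and $W$ be closed subvarieties of an abelian variety $A$ of dimension $g$, with $\dim V=d\geq 1$ and $\dim W=g-1-d\geq 1$.
Assume that $X=V+W$ is an ample divisor with at most rational singularities, and let $f:V\times W\to X$ be the addition map. Then:
\begin{enumerate}[(1)]
\item $V$ and $W$ are nondegenerate.
\item $\deg(f)\geq\binom{g-1}{d}$.
\item If equality holds in (2), then
\begin{enumerate}[(i)]
\item $h^0(A,\OO_A(X))=1$, so that $X$ is a theta divisor;
\item $p_g(V)=\binom gd$ and $p_g(W)=\binom g{d+1}$;
\item each of $V$ and $W$ has property $(\mathcal P)$ with respect to the other.
\end{enumerate}
\end{enumerate}
\end{theorem}

The original proof, the only one we know of, rests on the fact that a certain sum of rank one projectors is a nonzero scalar.
It is shown to be a scalar by means of the Gauss map of $X$. It is shown to be nonzero by a computation with Gysin maps, Pontryagin products and the cohomology of the dual abelian variety \cite[Sections 3.2--3.5]{Sch}.

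We keep the sum of projectors and replace both steps.
First, the projection formula gives two expressions for the trace under $f$ of the product of a form on $V$ and a form on $W$. Their equality forces the sum of projectors to be a scalar.
Second, this sum factors as a product $SR$ of two rectangular matrices, where $RS$ has ones on the diagonal. The identity $\tr(SR)=\tr(RS)$ then shows that the scalar equals $\deg(f)/\binom{g-1}{d}$.
If the degree is minimal, the matrices are square, hence $RS=\id$, and each part of item (3) follows in a few lines.

The method also determines the classes of the summands of a theta divisor.
The following statement is not needed for Theorem \ref{thm:main}. For a curve summand, the class was computed in \cite{Sch-curve}.

\begin{theorem}\label{thm:class}
Let $(A,\Theta)$ be an indecomposable principally polarized abelian variety (ppav) of dimension $g$, and put $\theta=[\Theta]$.
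Suppose that $\Theta=V+W$ for closed subvarieties of positive dimensions $d$ and $g-1-d$, and let $f$ be the addition map.
Then there are positive integers $a$ and $b$ with
\[
[V]=a\,\frac{\theta^{g-d}}{(g-d)!},\qquad [W]=b\,\frac{\theta^{d+1}}{(d+1)!},\qquad \deg(f)=ab\binom{g-1}{d}.
\]
\end{theorem}

In particular, $V$ and $W$ have minimal class in case (3) of Theorem \ref{thm:main}.
We also recover Schreieder's application to generic vanishing subschemes, see Corollary \ref{cor:GV}.

Several ideas below come from earlier work.
Sums of projectors, the rank estimate for them, and the use of the equality case to obtain property $(\mathcal P)$ go back to Ran \cite{ran}; see also \cite[Theorem 3.1]{debarre}.
From Schreieder we take the description of the sum of projectors as a trace of holomorphic forms, and the way in which the hypotheses on $X$ enter (Lemma \ref{lem:forms}).
Apart from the value of the scalar, Theorem \ref{thm:scalar} is a case of \cite[Theorem 12]{Sch}. Its proof ends with linear algebra similar to that in \cite[Proposition 18]{Sch}.
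Products with invariant forms are also used by Meng and Popa \cite{MP}, together with the Gauss map, to show that certain holomorphic forms come from $A$.
Our proof of Theorem \ref{thm:main} assumes no result from these papers.

\textbf{Notation and Conventions.}
Varieties are integral and projective over $\C$, and subvarieties are closed.
Tangent spaces to subvarieties of an abelian variety $A$ are regarded, by translation, as subspaces of $T_{A,0}$.

\section{Preliminaries}

\subsection{Holomorphic forms and their traces}\label{subsec:trace}
For a variety $Y$, let $\Omega^k(Y)$ be the space of holomorphic $k$-forms on a resolution of $Y$.
It is independent of the resolution, and we view its elements as forms on the smooth locus of $Y$.
By definition, $p_g(Y)=\dim\Omega^{\dim Y}(Y)$.
For an abelian variety, $\Omega^k(A)=\Lambda^kT_{A,0}^*$ is the space of invariant forms. For $Y\subseteq A$ we write $\alpha\mapsto\alpha|_Y$ for the restriction map $\Omega^k(A)\to\Omega^k(Y)$.

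Let $f:Y\to X$ be a surjective morphism of varieties of the same dimension. Let $U\subseteq X$ be a smooth dense open subset over which $f$ is finite and \'etale.
For $\omega\in\Omega^k(Y)$ put
\[
(f_*\omega)_x=\sum_{y\in f^{-1}(x)}(df_y^{-1})^*\omega_y\qquad (x\in U).
\]
It is a classical fact that this form on $U$, the trace of $\omega$, belongs to $\Omega^k(X)$; see \cite{griffiths}.
The definition gives the projection formula $f_*(\omega\wedge f^*\eta)=f_*\omega\wedge\eta$.
In particular $f_*f^*=\deg(f)\cdot\id$, so $f_*:\Omega^k(Y)\to\Omega^k(X)$ is surjective.

\subsection{Nondegeneracy and the property $(\mathcal P)$}\label{subsec:defs}
A subvariety $V\subseteq A$ of dimension $d$ is \emph{nondegenerate} if $\alpha\cup[V]\neq0$ for every nonzero $\alpha\in\Omega^d(A)$.
For this it suffices that the restriction $\Omega^d(A)\to\Omega^d(V)$ be injective, because $\alpha|_V\neq0$ implies $\int_V\alpha\wedge\overline\alpha\neq0$.

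Let $W\subseteq A$ be a second subvariety and let $f$ be the addition map on $V\times W$.
Then $V$ has \emph{property $(\mathcal P)$ with respect to $W$} if the following holds for general $v\in V$: a subvariety $Z\subseteq V\times W$ with $f(Z)=v+W$ which projects onto the factor $W$ must equal $\{v\}\times W$. See \cite[Section 2]{debarre}.

\subsection{A lemma on exterior powers}

\begin{lemma}\label{lem:linalg}
Let $E$ be a complex vector space of dimension $d+e+1$. Let $\varphi$ and $\psi$ be endomorphisms of $\Lambda^dE$ and $\Lambda^eE$ such that
\[
\varphi(\alpha)\wedge\beta=\alpha\wedge\psi(\beta)\qquad\text{for all }\alpha\in\Lambda^dE,\ \beta\in\Lambda^eE.
\]
Then $\varphi$ is a scalar.
\end{lemma}

\begin{proof}
Let $\alpha=\xi_1\wedge\dots\wedge\xi_d\neq0$ with $\xi_i\in E$.
For all $i$ and all $\beta$ we have $\xi_i\wedge\varphi(\alpha)\wedge\beta=\xi_i\wedge\alpha\wedge\psi(\beta)=0$.
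The pairing between $\Lambda^{d+1}E$ and $\Lambda^eE$ is perfect, so $\xi_i\wedge\varphi(\alpha)=0$ for all $i$. This means that $\varphi(\alpha)\in\C\alpha$.
Thus the set of decomposable vectors is covered by the finitely many eigenspaces of $\varphi$.
This set is irreducible, so it lies in a single eigenspace, and it spans $\Lambda^dE$.
\end{proof}

\section{Two linear maps attached to a fibre of the addition map}\label{sec:maps}

Let $A$, $V$, $W$, $X$ and $f$ be as in Theorem \ref{thm:main}, and put
\[
e=g-1-d,\qquad s=\deg(f),\qquad N=\binom{g-1}{d}=\binom{g-1}{e}.
\]
Let $p$ and $q$ be the projections of $V\times W$ to $V$ and $W$.
For a form $\alpha$ on $A$ we abbreviate $p^*(\alpha|_V)$, $q^*(\alpha|_W)$ and $f^*(\alpha|_X)$ to $p^*\alpha$, $q^*\alpha$ and $f^*\alpha$.

Fix a smooth dense open subset $U\subseteq X$ over which $f$ is finite and \'etale.
If $(v,w)\in f^{-1}(U)$, then $v$ and $w$ are smooth points of $V$ and $W$. Since $df$ is vector addition, we have
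\begin{equation}\label{eq:split}
T_{X,v+w}=T_{V,v}\oplus T_{W,w}\qquad\text{whenever } v+w\in U.
\end{equation}
Let $x\in U$ and $f^{-1}(x)=\{(v_1,w_1),\dots,(v_s,w_s)\}$. Let $P_i:T_{X,x}\to T_{V,v_i}$ be the projection with kernel $T_{W,w_i}$, and let $L_i$ be the line $\Lambda^dT_{V,v_i}^*$.
We consider the linear maps
\begin{align*}
R&:\Lambda^dT_{X,x}^*\longrightarrow\bigoplus_{i=1}^sL_i, & R(\gamma)&=\bigl(\gamma|_{T_{V,v_i}}\bigr)_{i},\\
S&:\bigoplus_{i=1}^sL_i\longrightarrow\Lambda^dT_{X,x}^*, & S(\ell_1,\dots,\ell_s)&=\sum_{i=1}^s P_i^*\ell_i,
\end{align*}
between spaces of dimensions $N$ and $s$.
The component $(RS)_{ij}:L_j\to L_i$ of $RS$ is the pullback along $P_j:T_{V,v_i}\to T_{V,v_j}$. Hence
\begin{equation}\label{eq:entries}
(RS)_{ii}=\id,\qquad\text{and}\qquad (RS)_{ij}=0\iff T_{V,v_i}\cap T_{W,w_j}\neq0.
\end{equation}
As $P_i=dp\circ df^{-1}$ at $(v_i,w_i)$, the definition of the trace reads
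\begin{equation}\label{eq:S}
(f_*p^*\omega)_x=S(\omega_{v_1},\dots,\omega_{v_s})\qquad\text{for }\omega\in\Omega^d(V).
\end{equation}

\begin{theorem}\label{thm:scalar}
We have $f_*p^*\alpha=\frac sN\,\alpha|_X$ for every $\alpha\in\Omega^d(A)$, and $SR=\frac sN\cdot\id$ for every $x\in U$.
\end{theorem}

The proof uses two more lemmas.

\subsection{Holomorphic forms on $X$}
The first one is well known, cf.\ \cite[Lemma 13]{Sch}. It is the only place where we use that $X$ is ample with rational singularities.

\begin{lemma}\label{lem:forms}
The restriction $\Omega^k(A)\to\Omega^k(X)$ is bijective for $k\leq g-2$. For $k=g-1$ it is injective, and its cokernel has dimension $h^0(A,\OO_A(X))-1$.
\end{lemma}

\begin{proof}
Let $\widetilde X\to X$ be a resolution.
By Hodge symmetry, the map in question is the complex conjugate of $H^k(A,\OO_A)\to H^k(\widetilde X,\OO_{\widetilde X})$. The target equals $H^k(X,\OO_X)$, because the singularities are rational.
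By Kodaira vanishing and Serre duality, $H^k(A,\OO_A(-X))$ is zero for $k<g$ and has dimension $h^0(A,\OO_A(X))$ for $k=g$.
Since $h^g(A,\OO_A)=1$ and $h^g(X,\OO_X)=0$, the claim follows from the cohomology sequence of $0\to\OO_A(-X)\to\OO_A\to\OO_X\to0$.
\end{proof}

\subsection{The trace of a product}

\begin{lemma}\label{lem:product}
For $\alpha\in\Omega^d(A)$ and $\beta\in\Omega^e(A)$ we have
\[
(f_*p^*\alpha)\wedge\beta|_X=f_*(p^*\alpha\wedge q^*\beta)=\alpha|_X\wedge (f_*q^*\beta).
\]
\end{lemma}

\begin{proof}
For $\xi\in\Omega^1(A)$ we have $f^*\xi=p^*\xi+q^*\xi$. Moreover $p^*\alpha\wedge p^*\xi=0$, because $\dim V=d$.
Writing $\beta$ as a sum of products of $1$-forms, we get $p^*\alpha\wedge f^*\beta=p^*\alpha\wedge q^*\beta$.
In the same way, $p^*\alpha\wedge q^*\beta=f^*\alpha\wedge q^*\beta$.
Now apply $f_*$ and the projection formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scalar}}
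Since $d,e\leq g-2$, Lemma \ref{lem:forms} lets us define endomorphisms $\varphi$ of $\Omega^d(A)$ and $\psi$ of $\Omega^e(A)$ by
\[
\varphi(\alpha)|_X=f_*p^*\alpha,\qquad \psi(\beta)|_X=f_*q^*\beta.
\]
By Lemma \ref{lem:product}, the forms $\varphi(\alpha)\wedge\beta$ and $\alpha\wedge\psi(\beta)$ agree on $X$. By the case $k=g-1$ of Lemma \ref{lem:forms}, they are equal.
Lemma \ref{lem:linalg} gives $\varphi=\lambda\cdot\id$ for some $\lambda\in\C$.

Let $x\in U$. Equation \eqref{eq:S} for $\omega=\alpha|_V$ now says that $\lambda\,\alpha|_{T_{X,x}}=SR(\alpha|_{T_{X,x}})$.
Every element of $\Lambda^dT_{X,x}^*$ has the form $\alpha|_{T_{X,x}}$, so $SR=\lambda\cdot\id$.
Finally, \eqref{eq:entries} gives
\[
\lambda N=\tr(SR)=\tr(RS)=s,
\]
and the theorem is proved. \qed

\section{Proof of Theorem \ref{thm:main}}

Let $\alpha\in\Omega^d(A)$ with $\alpha|_V=0$. Then $\alpha|_X=0$ by Theorem \ref{thm:scalar}, and $\alpha=0$ by Lemma \ref{lem:forms}.
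Thus $\Omega^d(A)\to\Omega^d(V)$ is injective and $V$ is nondegenerate. Exchanging $V$ and $W$ completes the proof of item (1).
Theorem \ref{thm:scalar} also shows that $R$ is injective. Hence $N\leq s$, which is item (2).

For the rest of this section suppose that $s=N$; this condition is symmetric in $V$ and $W$.
Then $R$ and $S$ are maps between spaces of the same dimension with $SR=\id$. Therefore
\begin{equation}\label{eq:RS}
RS=\id\qquad\text{for every }x\in U.
\end{equation}
Let $V^\circ$ denote the dense open subset $p(f^{-1}(U))$ of $V$.

\subsection{Proof of item (3)(ii)}\label{subsec:genus}
Let $\omega\in\Omega^d(V)$. By Lemma \ref{lem:forms}, there is $\alpha\in\Omega^d(A)$ with $\alpha|_X=f_*p^*\omega$.
Applying $R$ to \eqref{eq:S} and using \eqref{eq:RS}, we find $\alpha|_{T_{V,v_i}}=\omega_{v_i}$ for all $x\in U$ and all $i$.
So $\alpha|_V$ and $\omega$ agree on $V^\circ$, and hence are equal.
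The injective map $\Omega^d(A)\to\Omega^d(V)$ is thus bijective, and by symmetry so is $\Omega^e(A)\to\Omega^e(W)$.
It follows that $p_g(V)=\binom gd$ and $p_g(W)=\binom ge=\binom g{d+1}$.

\subsection{Proof of item (3)(iii)}
By \eqref{eq:entries} and \eqref{eq:RS}, we have $T_{V,v_i}\cap T_{W,w_j}\neq0$ for $i\neq j$. In view of \eqref{eq:split}, the fibre over any $x\in U$ therefore satisfies
\begin{equation}\label{eq:mixed}
v_i+w_j\in U\ \Longrightarrow\ i=j.
\end{equation}
Let $v\in V^\circ$, so that $W^\circ=\{w\in W\mid v+w\in U\}$ is open and dense in $W$.
Let $Z\subseteq V\times W$ be a subvariety with $q(Z)=W$ and $f(Z)=v+W$.
A general point $(v',w')\in Z$ satisfies $w'\in W^\circ$ and $v'+w'=v+w$ for some $w\in W^\circ$.
Thus $(v,w)$ and $(v',w')$ lie over the same point of $U$, and $v+w'\in U$.
By \eqref{eq:mixed}, the two points coincide.
Hence $Z\subseteq\{v\}\times W$, and equality holds because $q(Z)=W$.
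So $V$ has property $(\mathcal P)$ with respect to $W$. The same argument applies with $V$ and $W$ exchanged.

\subsection{Proof of item (3)(i)}
By the K\"unneth formula and Section \ref{subsec:genus}, the space $\Omega^{g-1}(V\times W)=\Omega^d(V)\otimes\Omega^e(W)$ is spanned by the forms $p^*\alpha\wedge q^*\beta$ with $\alpha\in\Omega^d(A)$ and $\beta\in\Omega^e(A)$.
Since $f_*$ is surjective, their traces span $\Omega^{g-1}(X)$.
By Lemma \ref{lem:product} and Theorem \ref{thm:scalar}, these traces are the forms $(\alpha\wedge\beta)|_X$.
So $\Omega^{g-1}(A)\to\Omega^{g-1}(X)$ is surjective, and Lemma \ref{lem:forms} gives $h^0(A,\OO_A(X))=1$.
The proof of Theorem \ref{thm:main} is complete. \qed

\section{Applications}

The theta divisor of an indecomposable ppav is irreducible, and it has rational singularities by a theorem of Ein and Lazarsfeld \cite[Theorem 1]{EL}.
The preceding sections therefore apply to $X=\Theta$, and we keep their notation.

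\begin{proof}[Proof of Theorem \ref{thm:class}]
Choose linear coordinates in which $\theta$ is represented by $\mathrm i\sum_j dz_j\wedge d\overline z_j$, where $\mathrm i=\sqrt{-1}$.
Give $\Omega^k(A)$ the hermitian product for which the forms $dz_I$ are orthonormal. Since $\int_A\theta^g=g!$, this product is
\[
\langle\alpha,\alpha'\rangle=\mathrm i^{k^2}\int_A\alpha\wedge\overline{\alpha'}\wedge\frac{\theta^{g-k}}{(g-k)!}.
\]
For a subvariety $Y\subseteq A$ of dimension $k$, define an endomorphism $\Phi_Y$ of $\Omega^k(A)$ by $\langle\Phi_Y\alpha,\alpha'\rangle=\mathrm i^{k^2}\int_Y\alpha\wedge\overline{\alpha'}$.
By Poincar\'e duality, $\Phi_Y=c\cdot\id$ if and only if $[Y]=c\,\theta^{g-k}/(g-k)!$. In particular $\Phi_\Theta=\id$.
Moreover, $\Phi_V$ and $\Phi_W$ are positive definite, because $\Omega^d(A)\to\Omega^d(V)$ and $\Omega^e(A)\to\Omega^e(W)$ are injective.

Let $K\subseteq\{1,\dots,g\}$ have $g-1$ elements. Then $f^*dz_K=\sum\epsilon_{I,J}\,p^*dz_I\wedge q^*dz_J$. Here the sum runs over the partitions $K=I\sqcup J$ with $|I|=d$, and the signs are given by $dz_I\wedge dz_J=\epsilon_{I,J}\,dz_K$.
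For $\alpha\in\Omega^d(A)$ and $\beta\in\Omega^e(A)$, Lemma \ref{lem:product} and Theorem \ref{thm:scalar} give $f_*(p^*\alpha\wedge q^*\beta)=\frac sN(\alpha\wedge\beta)|_\Theta$.
Integrating this against $\overline{dz_K}$ over $U$, we obtain
\begin{align*}
\frac sN\,\langle\alpha\wedge\beta,dz_K\rangle
&=\mathrm i^{(d+e)^2}\int_{V\times W}p^*\alpha\wedge q^*\beta\wedge\overline{f^*dz_K}\\
&=\sum\epsilon_{I,J}\,\langle\Phi_V\alpha,dz_I\rangle\,\langle\Phi_W\beta,dz_J\rangle
=\langle\Phi_V\alpha\wedge\Phi_W\beta,dz_K\rangle.
\end{align*}
Hence $\Phi_V\alpha\wedge\Phi_W\beta=\frac sN\,\alpha\wedge\beta$.
Lemma \ref{lem:linalg}, applied to $\Phi_V$ and $\frac sN\Phi_W^{-1}$, shows that $\Phi_V=a\cdot\id$ with $a>0$.
By symmetry $\Phi_W=b\cdot\id$ with $b>0$, and then $ab=s/N$.
The numbers $a$ and $b$ are integers, because the classes $\theta^k/k!$ are indivisible integral classes.
\end{proof}

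A closed subscheme $Z\subsetneq A$ of a ppav $(A,\Theta)$ is a \emph{GV-subscheme} if, for every $i$, the set of $L\in\Pic^0(A)$ with $H^i(A,\mathcal I_Z(\Theta)\otimes L)\neq0$ has codimension at least $i$.
It is \emph{geometrically nondegenerate} if $\alpha\cup[Z]\neq0$ for every nonzero decomposable $\alpha\in\Omega^{\dim Z}(A)$.
Its \emph{theta dual} $V(Z)$ is a closed subscheme, defined in \cite{PP}, with support $\{x\in A\mid Z-x\subseteq\Theta\}$.

We use the following theorem of Pareschi and Popa \cite[Theorems 5.2 and 6.1]{PP}; as observed in \cite[Section 2.5]{Sch}, it holds without assuming that $Z$ is reduced or equidimensional.
If $Z$ is a geometrically nondegenerate GV-subscheme of dimension $d$, then $Z$ and $V(Z)$ are Cohen--Macaulay of pure dimensions $d$ and $g-1-d$, with classes $\theta^{g-d}/(g-d)!$ and $\theta^{d+1}/(d+1)!$.

\begin{corollary}[{\cite[Theorem 2]{Sch}}]\label{cor:GV}
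Let $Z$ be a geometrically nondegenerate GV-subscheme of dimension $d$ in an indecomposable ppav of dimension $g$, and put $Z'=-V(Z)$.
Then $Z$ and $Z'$ are integral and $\Theta=Z+Z'$. Moreover $p_g(Z)=\binom gd$ and $p_g(Z')=\binom g{d+1}$, and each of $Z$ and $Z'$ has property $(\mathcal P)$ with respect to the other.
\end{corollary}

\begin{proof}
As sets, $Z+Z'\subseteq\Theta$.
If $d=0$ or $d=g-1$, then one of the two schemes is a reduced point and the other is a translate of $\Theta$, and $p_g(\Theta)=g$ by Lemma \ref{lem:forms}.
So let $1\leq d\leq g-2$.

The push-forward of the cycle of $Z\times Z'$ under addition has class $\binom{g-1}{d}\theta\neq0$, see \cite[Corollary 16.5.8]{BL}.
Hence $\Theta=V+W$ for some irreducible components $V$ of $Z$ and $W$ of $Z'$, taken with their reduced structures.
By Theorem \ref{thm:class}, $[V]=a[Z]$ and $[W]=b[Z']$ with $a,b\geq1$.
Comparing degrees with respect to $\theta$, we see that $a=b=1$ and that the cycles of $Z$ and $Z'$ are $V$ and $W$.
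A generically reduced Cohen--Macaulay scheme is reduced, so $Z=V$ and $Z'=W$.
Finally $\deg(f)=\binom{g-1}{d}$ by Theorem \ref{thm:class}, and item (3) of Theorem \ref{thm:main} gives the remaining claims.
\end{proof}

\end{document}
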